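\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ga}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ca}{\mathfrak a}
\newcommand{\cb}{\mathfrak b}
\newcommand{\e}{\mathbf e}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{adef}{Definition}
\numberwithin{equation}{section}

\title{Hyperbolic Fourier coefficients of Poincar\'e series\\ from Euler's beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

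\begin{document}
\maketitle

\begin{abstract}
Petersson attached Fourier expansions and Poincar\'e series both to the cusps and to the hyperbolic fixed pairs of a Fuchsian group. In 2015, O'Sullivan and Taylor determined the coefficients of each kind of series in each kind of expansion, as sums of hypergeometric functions weighted by Good's Kloosterman sums. We give a short proof of their formulas in full generality. One unfolding identity covers every case, and its absolute convergence already shows that the Kloosterman sums are finite. One change of variable then reduces the hyperbolic coefficients to Euler's beta integral. We also give a brief proof of their lattice point formula for the modular group.
\end{abstract}

\section{Introduction}

Let $\Ga$ be a Fuchsian group of finite covolume acting on the upper half plane $\HH$, and fix an even weight $k=2\kappa\geqslant 4$. For $M=\sm abcd\in\SL_2(\R)$ put
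\[
(f|M)(z):=(cz+d)^{-k}f(Mz).
\]
Since $k$ is even, we identify $M$ with $-M$ throughout. Write $\e(z):=e^{2\pi iz}$. All powers and logarithms are principal, with $-\pi<\arg z\leqslant\pi$. A comparison of arguments gives the rule
\begin{equation}\label{branch}
(xv)^s=x^sv^s\qquad(x\in\R,\ xv\in\HH,\ s\in\CC).
\end{equation}
Indeed, this is clear for $x>0$, and for $x<0$ we have $\arg x=\pi$ and $-\pi<\arg v<0$.

The expansion at a cusp of a parabolic Poincar\'e series goes back to Poincar\'e \cite{Poi} and Petersson \cite{P32}. Hyperbolic series and expansions were introduced in \cite{P41}, and Good \cite{Good} found the corresponding Kloosterman sums in his work on non-holomorphic series. The three holomorphic cases that involve a hyperbolic pair were settled by O'Sullivan and Taylor \cite{OT}. Our purpose is to simplify the proofs of their results.

\subsection{Parabolic and hyperbolic definitions}

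A \emph{hyperbolic fixed pair} $\eta=(\eta_1,\eta_2)$ consists of the two fixed points, in some order, of a hyperbolic element of $\Ga$. Put $\eta^*:=(\eta_2,\eta_1)$. The letters $\ca,\cb$ denote cusps, $\eta,\eta'$ denote hyperbolic fixed pairs, and $\xi,\chi$ denote objects of either kind.

The stabilizer $\Ga_\xi$ is infinite cyclic. Fix a scaling matrix $\sigma_\xi\in\SL_2(\R)$, with $\sigma_\ca\infty=\ca$ or $(\sigma_\eta0,\sigma_\eta\infty)=\eta$, so that $\sigma_\xi^{-1}\Ga_\xi\sigma_\xi$ is generated by
\[
T_\ca:=\begin{pmatrix}1&1\\0&1\end{pmatrix}
\qquad\text{or}\qquad
T_\eta:=\begin{pmatrix}e^{\ell_\eta/2}&0\\0&e^{-\ell_\eta/2}\end{pmatrix}\quad(\ell_\eta>0).
\]
For $m\in\Z$ the functions
\[
\phi_{\ca,m}(z):=\e(mz),\qquad \phi_{\eta,m}(z):=z^{-\kappa+2\pi im/\ell_\eta}
\]
satisfy $\phi_{\xi,m}|T_\xi=\phi_{\xi,m}$.

\begin{adef}
Let $f$ be holomorphic on $\HH$ with $f|\g=f$ for all $\g\in\Ga$. Its Fourier coefficients at $\chi$, and the Poincar\'e series attached to $\xi$, are defined by
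\[
f|\sigma_\chi=\sum_{n\in\Z}c_\chi(n;f)\,\phi_{\chi,n},
\qquad
P_{\xi,m}:=\sum_{\g\in\Ga_\xi\backslash\Ga}\phi_{\xi,m}|\sigma_\xi^{-1}\g .
\]
\end{adef}

Put $z_\cb(u):=i+u$ and $z_{\eta'}(u):=ie^{\ell_{\eta'}u}$. Then $T_\chi z_\chi(u)=z_\chi(u+1)$, and the quotient $\phi_{\chi,j}/\phi_{\chi,n}$ at $z_\chi(u)$ is a constant times $\e((j-n)u)$. Hence
\begin{equation}\label{coef}
c_\chi(n;f)=\int_0^1\frac{f|\sigma_\chi}{\phi_{\chi,n}}\bigl(z_\chi(u)\bigr)\,du .
\end{equation}

\subsection{Main results}

We compute $c_\chi(n;P_{\xi,m})$ for all $m,n\in\Z$. When $\xi=\eta$, respectively $\chi=\eta'$, abbreviate
\[
\mu:=2\pi m/\ell_\eta,\qquad \nu:=2\pi n/\ell_{\eta'}.
\]
Call $\g\in\Ga$ \emph{singular} if $\g\chi=\xi$, or if $\xi$ is hyperbolic and $\g\chi=\xi^*$. Otherwise call it \emph{regular}. Choose one $\g$ from each regular double coset in $\Ga_\xi\backslash\Ga/\Ga_\chi$, and let $R_{\xi\chi}$ be the set of the resulting matrices $M=\sigma_\xi^{-1}\g\sigma_\chi=\sm abcd$. Define $C(M)$ and $E(M)$ as follows.
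\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
(\xi,\chi)&\g\text{ is regular iff}&C(M)&E(M)\\ \hline
(\ca,\cb)&c\neq0&|c|&\e(ma/c+nd/c)\\
(\eta,\cb)&ac\neq0&ac&(a/c)^{i\mu}\,\e(nb/a)\\
(\ca,\eta')&cd\neq0&cd&\e(mb/d)\,(-c/d)^{i\nu}\\
(\eta,\eta')&abcd\neq0&ad&(a/c)^{i\mu}\,(-c/d)^{i\nu}
\end{array}
\end{equation}
The second column is proved in Corollary \ref{finite}. The quantities $C(M)$ and $E(M)$, and also $\sgn(ac)$ in the last row, are unchanged by $M\mapsto T_\xi M$ and $M\mapsto MT_\chi$. So they depend only on the double coset.

Let $C_{\xi\chi}$ be the set of values of $C(M)$ on $R_{\xi\chi}$. Good's Kloosterman sums, in the normalization of \cite{OT}, are
\[
S^\star_{\xi\chi}(m,n;C):=\sum_{M\in R_{\xi\chi},\ C(M)=C}E(M).
\]
For $\alpha=\pm1$, let $S^\star_{\eta\eta'}(m,n;C,\alpha)$ be the part of $S^\star_{\eta\eta'}(m,n;C)$ with $\sgn(ac)=\alpha$. We shall see that all these sums are finite, and that the series in the theorems below converge absolutely. Finally, with $B$ the beta function, set
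\[
K_\cb(n):=\begin{cases}\dfrac{(2\pi i)^kn^{k-1}}{(k-1)!}&(n\geqslant1),\\[2mm] 0&(n\leqslant0),\end{cases}
\qquad
K_{\eta'}(n):=\frac{e^{\pi\nu}}{\ell_{\eta'}}B(\kappa+i\nu,\kappa-i\nu).
\]
As usual, ${}_pF_q$ is the hypergeometric series and $(s)_j:=s(s+1)\cdots(s+j-1)$.

\begin{theorem}[Poincar\'e, Petersson]\label{pp}
If $\ca\equiv\cb\bmod\Ga$, choose $\sigma_\cb\in\Ga\sigma_\ca$. Then
\[
c_\cb(n;P_{\ca,m})=\delta+K_\cb(n)\sum_{C\in C_{\ca\cb}}{}_0F_1\Bigl(;k;-\frac{4\pi^2mn}{C^2}\Bigr)\frac{S^\star_{\ca\cb}(m,n;C)}{C^k},
\]
where $\delta=1$ if $\ca\equiv\cb\bmod\Ga$ and $m=n$, and $\delta=0$ otherwise.
\end{theorem}

\begin{theorem}[O'Sullivan, Taylor]\label{hp}
We have
\[
c_\cb(n;P_{\eta,m})=K_\cb(n)\sum_{C\in C_{\eta\cb}}{}_1F_1\Bigl(\kappa+i\mu;k;\frac{2\pi in}{C}\Bigr)\frac{S^\star_{\eta\cb}(m,n;C)}{C^\kappa}.
\]
\end{theorem}

For the modular group, the sum in Theorem \ref{hp} can be made explicit. It is convenient to use
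\begin{equation}\label{unstar}
S_{\eta\cb}(m,n;C):=\sum_{M\in R_{\eta\cb},\ ac=C}\Bigl|\frac ac\Bigr|^{i\mu}\e\Bigl(n\Bigl(\frac b{2a}+\frac d{2c}\Bigr)\Bigr),
\end{equation}
which becomes $S^\star_{\eta\cb}(m,n;C)$ on multiplication by $\exp\bigl(\pi\mu(\sgn C-1)/2-\pi in/C\bigr)$. Let $D$ be a positive non-square integer, and let $(a_0,c_0)$ be the least positive solution of $a_0^2-Dc_0^2=1$. Write $(a_0\pm1)/c_0=u_\pm/v_\pm$ in lowest terms and put $D_\pm:=u_\pm^2-Dv_\pm^2$. Let $\psi_D(m,n;N)$ equal $(-1)^{m+c_0n}$ if $N\in\{D_+,D_-\}$, and $0$ otherwise. Define
\[
R_D^*(N):=\bigl\{(e,g)\in\Z^2\ \big|\ \gcd(e,g)=1,\ e^2-Dg^2=N,\ e^2+Dg^2\leqslant a_0|N|\bigr\}.
\]

\begin{theorem}[O'Sullivan, Taylor]\label{ex}
Let $\Ga=\SL_2(\Z)$ and $\eta=(-\sqrt D,\sqrt D)$, with $\sigma_\infty=I$ and $\sigma_\eta=(2\sqrt D)^{-1/2}\sm{\sqrt D}{-\sqrt D}11$. For every integer $N\neq0$,
\[
S_{\eta\infty}\Bigl(m,n;\frac{-N}{2\sqrt D}\Bigr)=-\psi_D(m,n;N)+\frac12\sum_{(e,g)\in R_D^*(N)}
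\e\biggl(\frac m{\ell_\eta}\log\biggl|\frac{e+g\sqrt D}{e-g\sqrt D}\biggr|-\frac{neg^{-1}}N\biggr).
\]
Here $g^{-1}$ is an inverse of $g$ modulo $N$, taken to be $0$ when $g=0$ (which forces $N=1$).
\end{theorem}

The next two theorems give the hyperbolic coefficients and are our main concern.

\begin{theorem}[O'Sullivan, Taylor]\label{ph}
We have
\[
c_{\eta'}(n;P_{\ca,m})=K_{\eta'}(n)\sum_{C\in C_{\ca\eta'}}{}_1F_1\Bigl(\kappa-i\nu;k;\frac{2\pi im}{C}\Bigr)\frac{S^\star_{\ca\eta'}(m,n;C)}{C^\kappa}.
\]
\end{theorem}

The function ${}_2F_1$ is continued analytically to $\CC\setminus[1,\infty)$. On $(1,\infty)$ it denotes the limit from the lower half plane, which is the convention of \cite[Sect.~8.1]{OT}.

\begin{theorem}[O'Sullivan, Taylor]\label{hh}
We have
\[
c_{\eta'}(n;P_{\eta,m})=\delta_++\delta_-+K_{\eta'}(n)\,(\Sigma_1+\Sigma_2+\Sigma_3),
\]
where
\begin{align*}
\Sigma_1&:=\sum_{C\in C_{\eta\eta'}\setminus(0,1)}{}_2F_1\Bigl(\kappa-i\mu,\kappa+i\nu;k;\frac1C\Bigr)
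\frac{S^\star_{\eta\eta'}(m,n;C,1)+S^\star_{\eta\eta'}(m,n;C,-1)}{C^\kappa},\\
\Sigma_2&:=\sum_{C\in C_{\eta\eta'}\cap(0,1)}{}_2F_1\Bigl(\kappa-i\mu,\kappa+i\nu;k;\frac1C\Bigr)
\frac{S^\star_{\eta\eta'}(m,n;C,1)}{C^\kappa},\\
\Sigma_3&:=\sum_{C\in C_{\eta\eta'}\cap(0,1)}\Bigl(\frac C{C-1}\Bigr)^{i\nu}{}_2F_1\Bigl(\kappa+i\mu,\kappa+i\nu;k;\frac1{1-C}\Bigr)
\frac{S^\star_{\eta\eta'}(m,n;C,-1)}{(C-1)^\kappa}.
\end{align*}
Both $\Sigma_2$ and $\Sigma_3$ have finitely many terms. The numbers $\delta_\pm$ vanish except in the following cases.
\begin{enumerate}
\item[(i)] If $n=m$ and $\g\eta'=\eta$ for some $\g\in\Ga$, then $\sigma_\eta^{-1}\g\sigma_{\eta'}$ has the form $\sm a00{1/a}$, and $\delta_+=(a^2)^{i\nu}$.
\item[(ii)] If $n=-m$ and $\g\eta'=\eta^*$ for some $\g\in\Ga$, then $\sigma_\eta^{-1}\g\sigma_{\eta'}$ has the form $\sm0b{-1/b}0$, and $\delta_-=(-1)^\kappa e^{\pi\nu}(b^2)^{-i\nu}$.
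\end{enumerate}
\end{theorem}

In \cite{OT} the four expansions are obtained separately by Poisson summation. Rearranging the resulting double series requires bounds for the integrals as $n$ and $C$ vary, together with a count of double cosets based on normal forms and spacing arguments.

Two observations shorten this. First, if we fix $n$ and unfold \eqref{coef}, then the sum over double cosets inherits absolute convergence from the Poincar\'e series. No such bounds are needed, and the facts about double cosets become consequences of the convergence (Corollary \ref{finite}). Second, the substitution $t=d/(cz+d)$ makes $Mz$ linear in $t$ and turns the rest of the integrand into a beta density (Lemma \ref{beta}). Theorems \ref{ph} and \ref{hh} then come from the exponential series and the binomial series. Their proofs use only Sections \ref{secdc} and \ref{sechyp}.

Unfolding along a closed geodesic is a classical device. Katok \cite[Thm.~3]{Kat} used it for $m=n=0$ to express imaginary parts of periods by intersection angles; see also L\"ageler and Schwagenscheidt \cite{LS}. It also underlies the relative trace formula of Martin, McKee and Wambach \cite{MMW}. O'Sullivan and Taylor mention, without details, that the integral formula for the coefficients gives another route to Theorem \ref{ph} \cite[Sect.~6.3]{OT}. The termwise integration in Section \ref{secpar} extends a suggestion made for Theorem \ref{pp} by their referee \cite[Sect.~3.1]{OT}.

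\section{Double cosets and Good's Kloosterman sums}\label{secdc}

\subsection{Unfolding}

We begin with the convergence of the Poincar\'e series. This is well known, and we include the classical area argument for completeness.

\begin{lemma}\label{conv}
For compact $\Omega\subset\HH$ we have $\sum_{\g\in\Ga_\xi\backslash\Ga}\sup_{z\in\Omega}\bigl|(\phi_{\xi,m}|\sigma_\xi^{-1}\g)(z)\bigr|<\infty$.
\end{lemma}

\begin{proof}
Write $z=x+iy$. The function $h(z):=y^\kappa|\phi_{\xi,m}(z)|$ is $T_\xi$-invariant, and $h(Mz)=y^\kappa|(\phi_{\xi,m}|M)(z)|$. Let $U$ be an open hyperbolic disc. By discreteness, the number $Q$ of $\g\in\Ga$ with $\g U\cap U\neq\emptyset$ is finite. The discs $\sigma_\xi^{-1}\g U$, $\g\in\Ga$, cover their union $V$ at most $Q$ times, so
\[
\sum_{\g\in\Ga_\xi\backslash\Ga}\int_Uh(\sigma_\xi^{-1}\g z)\frac{dx\,dy}{y^2}\leqslant Q\int_{\langle T_\xi\rangle\backslash V}h(z)\frac{dx\,dy}{y^2}.
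\]
For $\xi=\eta$, the last integral is at most $\ell_\eta\int_0^\pi e^{-\mu\theta}\sin^{\kappa-2}\theta\,d\theta$. For $\xi=\ca$, each disc meets at most $Q$ of its integer translates and so has Euclidean diameter at most $Q$. The discs all have the same hyperbolic radius, so they lie below a fixed height $Y$, and the integral is at most $\int_0^Ye^{-2\pi my}y^{\kappa-2}\,dy$. Both bounds are finite. The mean value inequality for holomorphic functions now gives the lemma for every compact $\Omega\subset U$.
\end{proof}

\begin{prop}\label{unfold}
Put
\[
J(M):=\int_{-\infty}^\infty\frac{\phi_{\xi,m}|M}{\phi_{\chi,n}}\bigl(z_\chi(u)\bigr)\,du,
\]
and let $W(M)$ be the integral of the absolute value of this integrand. Then
\begin{equation}\label{master}
c_\chi(n;P_{\xi,m})=\Delta+\sum_{M\in R_{\xi\chi}}J(M),\qquad\sum_{M\in R_{\xi\chi}}W(M)<\infty,
\end{equation}
where $\Delta$ is the contribution of the singular elements. It equals $\delta$ in Theorem \ref{pp}, $\delta_++\delta_-$ in Theorem \ref{hh}, and $0$ in the two mixed cases.
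\end{prop}

\begin{proof}
Insert the series $P_{\xi,m}$ into \eqref{coef}. By Lemma \ref{conv} the result converges with absolute values inside, so we may integrate termwise and group the terms by double coset.

Suppose that $\Ga_\xi\g\tau=\Ga_\xi\g$ with $1\neq\tau\in\Ga_\chi$. Then $\g\tau\g^{-1}\in\Ga_\xi$, and comparing fixed points shows that $\g$ is singular. A regular double coset therefore contributes each of the terms $\phi_{\xi,m}|MT_\chi^j$, $j\in\Z$, exactly once. Since $\phi_{\chi,n}|T_\chi=\phi_{\chi,n}$, we have
\[
\frac{\phi_{\xi,m}|MT_\chi^j}{\phi_{\chi,n}}\bigl(z_\chi(u)\bigr)=\frac{\phi_{\xi,m}|M}{\phi_{\chi,n}}\bigl(z_\chi(u+j)\bigr).
\]
The integrals over $[0,1]$ thus add up to $J(M)$, or to $W(M)$ with absolute values. This proves \eqref{master}.

It remains to find $\Delta$. The elements with $\g\chi=\xi$ form at most one coset of $\Ga_\xi$, as do those with $\g\chi=\xi^*$. There are none in the mixed cases. In Theorem \ref{pp} the singular coset, if present, is represented by $M=I$ and contributes $\delta$. In Theorem \ref{hh} a singular $\g$ conjugates $\Ga_{\eta'}$ to $\Ga_\eta$, so $\ell_{\eta'}=\ell_\eta$. The matrix $M$ fixes or interchanges $0$ and $\infty$, and hence has the stated form. By \eqref{branch},
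\[
\phi_{\eta,m}\big|\sm a00{1/a}=(a^2)^{i\mu}\phi_{\eta',m},\qquad
\phi_{\eta,m}\big|\sm0b{-1/b}0=(-1)^\kappa e^{-\pi\mu}(b^2)^{i\mu}\phi_{\eta',-m}.
\]
These terms contribute $\delta_+$ and $\delta_-$.
\end{proof}

\subsection{Finiteness of the Kloosterman sums}

\begin{cor}\label{finite}
The regular elements are characterized by the second column of \eqref{table}. For each $X$, only finitely many $M\in R_{\xi\chi}$ satisfy $|C(M)|\leqslant X$.
\end{cor}

\begin{proof}
Singular elements occur only in the first and last rows, where they have $c=0$ and $abcd=0$ respectively. For regular elements we use $\sum W(M)<\infty$ with $m=n=0$. It suffices to show that $W(M)$ is infinite when the condition in the second column fails, and is bounded away from $0$ when $|C(M)|\leqslant X$.

In the cases $(\ca,\cb)$ and $(\ca,\eta')$, the quantity $W(M)$ equals
\[
\int_{-\infty}^\infty\frac{du}{|c(u+i)+d|^k}
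\qquad\text{and}\qquad
\frac1{\ell_{\eta'}}\int_0^\infty\Bigl(c^2y+\frac{d^2}y\Bigr)^{-\kappa}\frac{dy}y.
\]
These are infinite if $c=0$, respectively $cd=0$. Otherwise, translating $u$ and rescaling $y$ shows that they are fixed positive multiples of $|c|^{-k}$ and $|cd|^{-\kappa}$. The assertions for $(\eta,\cb)$ follow from those for $(\cb,\eta)$ by $M\mapsto M^{-1}$.

In the case $(\eta,\eta')$, the identity $(aiy+b)(-ciy+d)=acy^2+bd+iy$ gives
\[
W(M)=\frac1{\ell_{\eta'}}\int_0^\infty\Bigl|acy+\frac{bd}y+i\Bigr|^{-\kappa}\frac{dy}y .
\]
This diverges if $ac=0$ or $bd=0$. Otherwise put $y_0:=|bd/(ac)|^{1/2}$ and $C:=ad$, so that $abcd=C(C-1)$. For $y_0\leqslant y\leqslant2y_0$ we have
\[
|acy+bd/y+i|\leqslant1+3|abcd|^{1/2}\leqslant4(1+|C|).
\]
Hence $W(M)\gg(1+|C|)^{-\kappa}$.
\end{proof}

In particular, the Kloosterman sums and the sums $\Sigma_2$, $\Sigma_3$ are finite. To prove the four expansion formulas it only remains to evaluate $J(M)$. Their absolute convergence will follow from $|J(M)|\leqslant W(M)$.

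\section{Poincar\'e series and their parabolic Fourier expansions}\label{secpar}

In this section $\chi=\cb$, so that $J(M)=\int_{\R+i}(\phi_{\xi,m}|M)(z)\,\e(-nz)\,dz$.

\subsection{The parabolic integral}

\begin{lemma}\label{hankel}
Let $G$ be holomorphic on $\HH$, with $G(w)=\sum_{j\geqslant0}A_jw^{-k-j}$ for $|w|>r$. Then
\[
\int_{\R+i}G(w)\,\e(-nw)\,dw=K_\cb(n)\sum_{j\geqslant0}A_j\frac{(-2\pi in)^j}{(k)_j}.
\]
\end{lemma}

\begin{proof}
Since $G(w)=O(|w|^{-k})$ at infinity, we may raise the line of integration above height $r$ and integrate termwise. For $n\leqslant0$, closing the contour upwards shows that every term vanishes. For $n\geqslant1$, close it downwards. The residue at $0$ shows that the integral of $w^{-k-j}\e(-nw)$ is $(-2\pi i)^{k+j}n^{k+j-1}/(k+j-1)!$, as required.
\end{proof}

\subsection{The parabolic expansions of $P_{\ca,m}$ and $P_{\eta,m}$}

\begin{proof}[Proof of Theorem \ref{pp}]
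With $w=z+d/c$ and $C=|c|$ we have $Mz=a/c-1/(C^2w)$. Therefore
\[
(\phi_{\ca,m}|M)(z)\,\e(-nz)=\frac{E(M)}{C^k}\,w^{-k}\,\e\Bigl(\frac{-m}{C^2w}\Bigr)\e(-nw).
\]
Apply Lemma \ref{hankel} with $A_j=(-2\pi im/C^2)^j/j!$, and insert the result in \eqref{master}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hp}]
With $w=z+b/a$ and $C=ac$ we have $az+b=aw$ and $cz+d=cw\bigl(1+1/(Cw)\bigr)$. By \eqref{branch},
\[
(\phi_{\eta,m}|M)(z)\,\e(-nz)=\frac{E(M)}{C^\kappa}\,w^{-k}\Bigl(1+\frac1{Cw}\Bigr)^{-\kappa-i\mu}\e(-nw).
\]
Apply Lemma \ref{hankel} with $A_j=(\kappa+i\mu)_j(-1/C)^j/j!$, and insert the result in \eqref{master}.
\end{proof}

\section{An example in $\Ga=\SL_2(\Z)$}

\begin{proof}[Proof of Theorem \ref{ex}]
Let a prime denote conjugation in $\Z[\sqrt D]$, and put $\varepsilon:=a_0+c_0\sqrt D$. For $\g=\sm efgh\in\Ga$ set $\lambda:=e+g\sqrt D$ and $\rho:=f+h\sqrt D$. Then
\[
M=\sigma_\eta^{-1}\g=(2\sqrt D)^{-1/2}\begin{pmatrix}\lambda&\rho\\-\lambda'&-\rho'\end{pmatrix}.
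\]
Thus $C(M)=-N/(2\sqrt D)$ with $N=\lambda\lambda'$. The summand in \eqref{unstar} is $\e(mt/\ell_\eta+nx)$, where
\[
t:=\log\Bigl|\frac\lambda{\lambda'}\Bigr|,\qquad x:=\frac12\Bigl(\frac\rho\lambda+\frac{\rho'}{\lambda'}\Bigr)=\frac{ef-Dgh}N .
\]
Since $g(ef-Dgh)=Nh-e$ and $\gcd(g,N)=1$, we have $x\equiv-eg^{-1}/N\bmod1$. So the summand is the one in the theorem.

Cosets in $\Ga/\Ga_\infty$ correspond to coprime pairs $\pm(e,g)$. The group $\Ga_\eta$ consists of the integer matrices $\sm p{Dq}qp$ with $p^2-Dq^2=1$. Such a matrix multiplies $\lambda$ by $p+q\sqrt D=\pm\varepsilon^j$. Hence $\ell_\eta=2\log\varepsilon$, and $t$ is shifted by $j\ell_\eta$. Each double coset therefore contains exactly one pair $\pm(e,g)$ with $-\ell_\eta/2\leqslant t<\ell_\eta/2$. On the other hand,
\[
e^2+Dg^2=|N|\cosh t,\qquad a_0=\cosh(\ell_\eta/2),
\]
so the inequality in $R_D^*(N)$ says that $|t|\leqslant\ell_\eta/2$. We must show that the surplus pairs, those with $t=\ell_\eta/2$, contribute $\psi_D(m,n;N)$.

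We have $t=\ell_\eta/2$ exactly when $\lambda$ is fixed by one of the two involutions $\theta_s(\zeta):=s\varepsilon\zeta'$ of $\Z[\sqrt D]$, where $s=\pm1$. The fixed line of $\theta_s$ is spanned by $\varepsilon+s$, which has norm $2+2sa_0$. So there are two surplus pairs, $\pm(u_+,v_+)$ and $\pm(u_-,v_-)$, and their norms satisfy $D_+>0>D_-$. For such a pair, $\theta_s(\rho)=\lambda\rho'/\lambda'=2x\lambda-\rho$. In the two $\Z$-bases $(\lambda,\rho)$ and $(1,\sqrt D)$, the matrices of $\theta_s$ are therefore
\[
\begin{pmatrix}1&2x\\0&-1\end{pmatrix}\qquad\text{and}\qquad s\begin{pmatrix}a_0&-Dc_0\\c_0&-a_0\end{pmatrix}.
\]
In particular $2x\in\Z$. The first matrix is the identity modulo $2$ exactly when $2x$ is even, and the second exactly when $c_0$ is even. Thus $2x\equiv c_0\bmod2$, and the surplus summand is $\e(m/2+nx)=(-1)^{m+c_0n}$.
\end{proof}

\section{Poincar\'e series and their hyperbolic Fourier expansions}\label{sechyp}

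Now let $\Ga$ be general again and take $\chi=\eta'$, so that
\begin{equation}\label{mellin}
J(M)=\frac1{\ell_{\eta'}}\int_0^{i\infty}\phi_{\xi,m}(Mz)\,\frac{z^{\kappa-i\nu}}{(cz+d)^k}\,\frac{dz}z .
\end{equation}
By Corollary \ref{finite}, every $M\in R_{\xi\eta'}$ has $cd\neq0$.

\subsection{The hyperbolic integral}

For $\beta=\pm1$, let $L_\beta$ be the semicircle from $0$ to $1$ with center $1/2$ that lies in $\beta\Im t\leqslant0$. Put
\[
\omega(t):=\frac{t^{\kappa+i\nu-1}(1-t)^{\kappa-i\nu-1}}{B(\kappa+i\nu,\kappa-i\nu)}.
\]
This function is holomorphic in the disc $|t-1/2|<1/2$ and continuous on its closure. Deforming $L_\beta$ to $[0,1]$ and using Euler's beta integral, we obtain
\begin{equation}\label{moments}
\int_{L_\beta}t^j\omega(t)\,dt=\frac{(\kappa+i\nu)_j}{(k)_j},\qquad
\int_{L_\beta}(1-t)^j\omega(t)\,dt=\frac{(\kappa-i\nu)_j}{(k)_j}\qquad(j\geqslant0).
\end{equation}

\begin{lemma}\label{beta}
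For $M\in R_{\xi\eta'}$ and $\beta=\sgn(cd)$,
\[
J(M)=K_{\eta'}(n)\,\frac{(-c/d)^{i\nu}}{(cd)^\kappa}\int_{L_\beta}\phi_{\xi,m}\Bigl(\frac ac-\frac t{cd}\Bigr)\,\omega(t)\,dt .
\]
\end{lemma}

\begin{proof}
Substitute $t=d/(cz+d)$ in \eqref{mellin}. As $z$ runs from $0$ to $i\infty$, the point $1/t$ runs along $1+i\beta[0,\infty)$, so $t$ traverses $L_\beta$ backwards. We have
\[
Mz=\frac ac-\frac t{cd},\qquad z=\frac dc\cdot\frac{1-t}t,\qquad
\frac z{(cz+d)^2}=\frac{t(1-t)}{cd},\qquad\frac{dz}z=-\frac{dt}{t(1-t)}.
\]
Away from the endpoints, $t$ and $1-t$ have positive real part. Hence \eqref{branch} gives
\[
z^{-i\nu}=(d/c)^{-i\nu}\,t^{i\nu}(1-t)^{-i\nu}.
\]
Finally, $\log(d/c)+\log(-c/d)=\pi i$, so $(d/c)^{-i\nu}=e^{\pi\nu}(-c/d)^{i\nu}$.
\end{proof}

We also need Euler's integral for ${}_2F_1$ along $L_\beta$. An argument $x-i\beta0$ indicates the limit at $x$ from the half plane $\beta\Im x<0$.

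\begin{lemma}\label{euler}
For $s\in\CC$ and real $x\neq1$,
\[
\int_{L_\beta}(1-xt)^{-s}\omega(t)\,dt={}_2F_1(s,\kappa+i\nu;k;x-i\beta0).
\]
\end{lemma}

\begin{proof}
Let $x\neq1$ vary in the closed half plane $\beta\Im x\leqslant0$. For $t\in L_\beta\setminus\{0,1\}$ we have $\beta\Im t<0$, so $xt$ is never a positive real number. Thus $(1-xt)^{-s}$ is holomorphic in $x$. Moreover, $1-xt$ does not vanish for any $t\in L_\beta$, including the endpoints. The integrand is therefore bounded, locally uniformly in $x$. It follows that the integral is continuous in $x$, and holomorphic in the open half plane.

For $|x|<1$, the binomial series and \eqref{moments} show that the integral equals ${}_2F_1(s,\kappa+i\nu;k;x)$. This equality extends to the open half plane by analytic continuation, and to real $x\neq1$ by continuity.
\end{proof}

\subsection{The hyperbolic expansion of $P_{\ca,m}$}

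\begin{proof}[Proof of Theorem \ref{ph}]
Here $C=cd$ and $a/c-t/C=b/d+(1-t)/C$. Lemma \ref{beta}, the exponential series and \eqref{moments} give
\begin{align*}
J(M)&=K_{\eta'}(n)\frac{E(M)}{C^\kappa}\int_{L_\beta}\e\Bigl(\frac{m(1-t)}C\Bigr)\omega(t)\,dt\\
&=K_{\eta'}(n)\frac{E(M)}{C^\kappa}\,{}_1F_1\Bigl(\kappa-i\nu;k;\frac{2\pi im}C\Bigr).
\end{align*}
Insert this in \eqref{master}.
\end{proof}

\subsection{The hyperbolic expansion of $P_{\eta,m}$}

\begin{proof}[Proof of Theorem \ref{hh}]
Here $C=ad$, and $C\neq0,1$ because $abcd\neq0$. By \eqref{branch},
\[
\phi_{\eta,m}\Bigl(\frac ac-\frac t{cd}\Bigr)=\Bigl(\frac ac\Bigr)^{-\kappa+i\mu}\Bigl(1-\frac tC\Bigr)^{-\kappa+i\mu}
\qquad(t\in L_\beta\setminus\{0,1\}).
\]
Lemmas \ref{beta} and \ref{euler} now give one formula for every $M\in R_{\eta\eta'}$:
\begin{equation}\label{one}
J(M)=K_{\eta'}(n)\frac{E(M)}{C^\kappa}\,{}_2F_1\Bigl(\kappa-i\mu,\kappa+i\nu;k;\frac1C-i\beta0\Bigr),\qquad\beta=\sgn(cd).
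\end{equation}
It remains to sort these terms in \eqref{master}. If $C\notin(0,1)$, then $1/C<1$ and the direction of the limit is immaterial. These terms give $\Sigma_1$. If $C\in(0,1)$, then $\beta=\sgn(ac)=\alpha$. The terms with $\alpha=1$ are limits from below and give $\Sigma_2$.

For $C\in(0,1)$ and $\alpha=-1$, use Pfaff's transformation \cite[Thm.~2.2.5]{AAR}. For $x\notin[1,\infty)$ it states that
\[
{}_2F_1(\kappa-i\mu,\kappa+i\nu;k;x)=\Bigl(\frac1{1-x}\Bigr)^{\kappa+i\nu}{}_2F_1\Bigl(\kappa+i\mu,\kappa+i\nu;k;\frac x{x-1}\Bigr).
\]
Let $x\to1/C$ from the upper half plane. Then $1/(1-x)\to C/(C-1)$ from above, and $x/(x-1)\to1/(1-C)$ from below. Both limits agree with our branch conventions, so \eqref{one} becomes
\[
J(M)=K_{\eta'}(n)\frac{E(M)}{(C-1)^\kappa}\Bigl(\frac C{C-1}\Bigr)^{i\nu}{}_2F_1\Bigl(\kappa+i\mu,\kappa+i\nu;k;\frac1{1-C}\Bigr).
\]
These terms give $\Sigma_3$. The terms $\delta_\pm$ were found in Proposition \ref{unfold}, and the finiteness statements were proved in Corollary \ref{finite}.
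\end{proof}

\end{document}
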